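# A short proof of consistent order estimation in directed acyclic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van de Geer (2013) showed that least squares order search in a non-linear Gaussian structural equations model is consistent, for five types of additive regression class. We prove all five cases without symmetrization, Dudley's theorem or Talagrand's inequality. The proof rests on two short lemmas comparing empirical and theoretical norms, and quotes only the Golden–Thompson trace inequality. It needs no convexity, and in three cases it allows more variables than before. The original argument tacitly uses a lower bound on the variances. We state such a bound and show that it cannot be dropped.

## 1 Introduction

Let $X_1,\dots,X_n$ be an i.i.d. sample from a distribution $P$ on $\mathbb R^p$, with empirical distribution $P_n$. For a function $g$ we put $\|g\|^2:=Pg^2$ and $\|g\|_n^2:=P_ng^2$. Suppose the $p$ variables are generated along a directed acyclic graph (DAG). Bühlmann, Peters and Ernest (2014) estimate their order by regressing each variable additively on its predecessors, and minimizing the sum of the logarithms of the residual variances over all permutations. The main theorem of van de Geer (2013, Theorem 6.1) says that this estimator is consistent. We refer to that paper as [vdG], and reprove the theorem as Theorem 4.1(b).

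There are five cases, according to the class $\mathcal F_0$ of additive components. In each, the quantity shown below has to be $o(n)$.

| Case | $\mathcal F_0$ | [vdG] | here |
|---|---|---|---|
| 1 | polynomial entropy | $p^3$ | $p^2\log^3n$ |
| 2 | the same, with further conditions | $p^{3-(1-\alpha)^2}$ | $p^2\log^3n$ |
| 3 | signed convex hull | $p^2\log^4n$ | $p^2\log^3n$ |
| 4 | span of $N$ functions | $pN^2\log n$ | $pN^2\log n$ |
| 5 | approximable by such spans | $p^{1+4\alpha}\log n$ | $p^{1+4\alpha}\log n$ |

Here $0<\alpha<1$ is fixed. Since $3-(1-\alpha)^2>2$, the condition of [vdG] implies ours in every row.

The proof in [vdG] expands each squared residual and treats the terms separately. For the quadratic term it uses the method of Guédon et al. (2007), which involves symmetrization and Dudley's theorem. It combines this with Talagrand's inequality, an entropy bound of Rudelson and Vershynin (2008), and a matrix Bernstein inequality. The cross term needs a theorem on sub-Gaussian products, and the estimator is then localized by convexity. We know of no other proof of the five cases. Kertel and Klein (2025) and Morville and Park (2025) study different estimators.

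We leave the square unexpanded and compare the two norms of the residual itself. In Cases 1–3 the residual is a mixture of simple functions. Its level sets are then controlled by the binomial moment generating function, and one integration over the level finishes the argument. Cases 4 and 5 follow from one bound for a Gram matrix. Neither a cross term nor a localization step appears.

The ingredients are not new. Sampling from a mixture is Maurey's method (Pisier, 1981), and Schapire et al. (1998) applied it to a single level set. Closest to our Lemma 2.1 is the work of Bourgain (2014) and Haviv and Regev (2017) on restricted isometries, from which we take the idea of drawing fewer samples for higher levels. Burstein, Iosevich and Krause (2026) obtain sharper isometry bounds by entropic descent. We also use the familiar weighted union bound (see McAllester, 1999), the median of means (Nemirovsky and Yudin, 1983), and the telescoping sum over nets that underlies chaining (Dudley, 1967). Srebro, Sridharan and Tewari (2010) prove a one-sided bound of comparable strength through local Rademacher complexities. The proof of Lemma 2.2 is that of Ahlswede and Winter (2002).

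Section 2 states the norm comparisons. Section 3 applies them to least squares, and Section 4 to DAGs. After a conclusion in Section 5, the tools are given in Section 6 and the proofs in Section 7.

The distribution $P$, the dimension $p$ and all function classes may depend on $n$. The positive constants $K\ge1$, $c$, $\xi$ and $C$ do not, and $C$ may change from line to line. Functions are measurable, and suprema are understood in outer probability where needed.

## 2 Bounds for the empirical norm

For a class $\mathcal G\subset L_2(P)$, put
$$\Delta(\mathcal G):=\sup_{g\in\mathcal G}\frac{\bigl|\|g\|_n-\|g\|\bigr|}{1+\|g\|}.$$

### 2.1 Mixtures

**Lemma 2.1.** *Let $\{a_u\}_{u\in U}$ be a countable family of functions, with weights $w_u$ satisfying $\sum_u e^{-w_u}\le1$. Let $M,W\ge1$. Suppose that for each $g\in\mathcal G$ there is a probability distribution $q$ on $U$ such that, pointwise,*
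$$g=\sum_uq_ua_u,\qquad \sum_uq_ua_u^2\le M^2,\qquad \sum_uq_uw_u\le W.$$
*If $M^2W\log^2n=o(n)$, then $\Delta(\mathcal G)=o_{\mathbb P}(1)$.*

### 2.2 Linear functions

We write $|\cdot|$ for the Euclidean norm.

**Lemma 2.2.** *Let $\phi$ take values in $\mathbb R^d$ with $|\phi|^2\le B$, and let $0<\epsilon\le1$. With probability at least $1-2d\exp[-n\epsilon^2/(4B)]$,*
$$\bigl|\|b^T\phi\|_n^2-\|b^T\phi\|^2\bigr|\le\epsilon\bigl(\|b^T\phi\|^2+|b|^2\bigr)\quad\text{for all }b\in\mathbb R^d.$$

### 2.3 Example: additive functions

Let $\mathcal F_0$ be a class of functions on $\mathbb R$, at least one of which is bounded by $K$. We write $x_1,\dots,x_p$ for the coordinate functions on $\mathbb R^p$, and set $x_0:=0$. All dictionary functions $\psi_r$ below are bounded by $K$.

**Cases 1 and 2.** The entropy satisfies $H(z,\mathcal F_0,\|\cdot\|_\infty)\le Kz^{-2\alpha}$ for $z>0$, and $p^2\log^3n=o(n)$.

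**Case 3.** $\mathcal F_0=\{\sum_{r=1}^N\beta_r\psi_r:\sum_r|\beta_r|\le1\}$ with $N\le n$, and $p^2\log^3n=o(n)$.

**Case 4.** $\mathcal F_0$ is the span of $\psi_1,\dots,\psi_N$, and $pN^2\log n=o(n)$. Moreover, the following incoherence and eigenvalue conditions hold:
$$\sum_{k=1}^p\|f_k(x_k)\|^2\le K\Bigl\|\sum_{k=1}^pf_k(x_k)\Bigr\|^2,\qquad f_1,\dots,f_p\in\mathcal F_0\cup\{0\},\tag{1}$$
$$|\beta|^2\le KN\Bigl\|\sum_{r=1}^N\beta_r\psi_r(x_k)\Bigr\|^2,\qquad\beta\in\mathbb R^N,\ 1\le k\le p.\tag{2}$$

**Case 5.** For every $N$, (2) holds and each member of $\mathcal F_0$ is within $KN^{-1/(2\alpha)}$, in supremum norm, of a linear combination of $\psi_1,\dots,\psi_N$. Moreover, (1) holds and $p^{1+4\alpha}\log n=o(n)$.

**Theorem 2.1.** *Suppose that $P(|x_j|>t)\le2e^{-t^2/K}$ for all $j$ and all $t>0$. Let*
$$\mathcal R:=\Bigl\{x_j-\sum_{k=1}^pf_k(x_k):\ 0\le j\le p,\ f_k\in\mathcal F_0\cup\{0\}\Bigr\}.$$
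*In each of the five cases, $\Delta(\mathcal R)=o_{\mathbb P}(1)$.*

**Remark 2.1.** These cases cover those of [vdG].

- The entropy assumption there is $\int_0^z\sqrt H\asymp z^{1-\alpha}$. It implies ours because $H$ is non-increasing. We do not need the additional conditions of Case 2.
- Incoherence is printed there with a single symbol $f_0$. It is applied to components that vary with $k$ and range over the span of the dictionary. This is (1) in Case 4, and gives (1) in Case 5 by uniform approximation.
- Sums over fewer than $p$ coordinates are treated there as members of the full additive class, which in effect takes $0\in\mathcal F_0$. We ask only for one member bounded by $K$.

## 3 Least squares in a misspecified model

For $S\subset\{1,\dots,p\}$, let
$$\sigma(j,S):=\inf_{f_k\in\mathcal F_0}\Bigl\|x_j-\sum_{k\in S}f_k(x_k)\Bigr\|,$$
and define $\hat\sigma(j,S)$ likewise with $\|\cdot\|_n$. The true regression functions need not be additive.

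**Corollary 3.1.** *Under the conditions of Theorem 2.1,*
$$\max_{j,S}\frac{|\hat\sigma(j,S)-\sigma(j,S)|}{1+\sigma(j,S)}=o_{\mathbb P}(1).$$

## 4 Application to DAGs

### 4.1 The model and the estimator

Let $\Pi$ be the set of permutations of $\{1,\dots,p\}$. Call $\pi^0\in\Pi$ *correct* if there are functions $f_j^0$ with
$$X_{1,\pi^0_j}=f_j^0(X_{1,\pi^0_1},\dots,X_{1,\pi^0_{j-1}})+\varepsilon_j,\qquad j=1,\dots,p,\tag{3}$$
where the $\varepsilon_j$ are independent centred Gaussian variables. Let $\Pi_0$ be the set of correct permutations.

Put $\sigma_j(\pi):=\sigma(\pi_j,\{\pi_1,\dots,\pi_{j-1}\})$, and define $\hat\sigma_j(\pi)$ in the same way. The two scores and the estimator are
$$L(\pi):=\frac1p\sum_{j=1}^p\log\sigma_j(\pi),\qquad\hat L(\pi):=\frac1p\sum_{j=1}^p\log\hat\sigma_j(\pi),\qquad\hat\pi\in\arg\min_{\pi\in\Pi}\hat L(\pi).$$

### 4.2 Identifiability

**Condition 4.1** (Identifiability). $L(\pi)-L(\pi^0)>\xi$ for all $\pi\notin\Pi_0$ and $\pi^0\in\Pi_0$.

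**Condition 4.2** (Non-degeneracy). $\sigma_j(\pi^0)\ge c$ for all $j$ and all $\pi^0\in\Pi_0$.

Condition 4.1 is the one in [vdG]. Condition 4.2 holds as soon as the noise variances in (3) stay away from zero, since $\sigma_j^2(\pi^0)\ge\operatorname{var}(\varepsilon_j)$. It is not displayed in [vdG]. However, the proof there controls residual norms up to an additive $o_{\mathbb P}(1)$, and passing to logarithms then requires a lower bound for *all* permutations. Without any lower bound the statement is false.

**Example 4.1.** Let $n\ge4$ and $\delta:=n^{-2}$. Take independent $Z_1,Z_2\sim\mathcal N(0,\delta^2)$, and let $\psi:=1_{[a,\infty)}$, where $\mathbb P(Z_1\ge a)=\delta$. Let $P$ be the law of $(Z_1,\psi(Z_1)+Z_2)$, and let $\mathcal F_0:=\{\beta\psi:|\beta|\le1\}$. This is Case 3. The second coordinate is not Gaussian, so $\Pi_0=\{(1,2)\}$.

For the correct order, both residual norms equal $\delta$. For $\pi=(2,1)$ we have $\sigma_1^2(\pi)\ge\delta$. Since $P(x_2\ge a)\le2\delta$, the Cauchy–Schwarz inequality also gives
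$$\sigma_2^2(\pi)\ge P\bigl(x_1^21\{x_2<a\}\bigr)\ge\delta^2(1-\sqrt{6\delta})\ge\delta^2/4.$$
The gap in Condition 4.1 is therefore at least $\frac12\log(n/2)$.

Yet with probability at least $1-1/n$, the sample coincides with $n$ independent copies of $(Z_1,Z_2)$. The same is true after interchanging the coordinates, which reverses the correct order. So every estimator errs with probability at least $1/2-1/n$ in one of these two models.

The two conditions together are restrictive.

**Lemma 4.1.** *Assume Conditions 4.1 and 4.2, $\max_j\|x_j\|=O(1)$ and $\Pi_0\ne\Pi$. Then $p=O(1)$, and $\min_{j,\pi}\sigma_j(\pi)$ stays away from zero.*

Bühlmann, Peters and Ernest (2014, Remark 2) already caution that this type of gap condition can be too strong for large $p$. For this reason we also give a statement that does not assume it, and in which $p$ can grow at the rates of Section 2.3.

### 4.3 Consistency

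**Theorem 4.1.** *Suppose that (3) holds for some $\pi^0$, with $\max_j\|f_j^0\|_\infty=O(1)$ and $\max_j\operatorname{var}(\varepsilon_j)=O(1)$. Assume one of Cases 1–5.*

*(a) If $\min_{j,\pi}\sigma_j(\pi)$ stays away from zero, then $L(\hat\pi)-\min_\pi L(\pi)=o_{\mathbb P}(1)$.*

*(b) If Conditions 4.1 and 4.2 hold, then $\mathbb P(\hat\pi\notin\Pi_0)\to0$.*

## 5 Conclusion

Order estimation requires only that the two norms of each residual agree up to a small relative and a small absolute error. This can be proved directly, and for Cases 1–3 by a single argument. The argument also weakens the conditions on $p$ in those cases, a possibility raised in Section 2.5 of [vdG]. We do not recover the rates of convergence or the general deviation inequalities of that paper, which the consistency theorem does not require.

## 6 Technical tools

### 6.1 A binomial bound

Let $0<\epsilon<1$, and let $(\mu,\nu)$ be either $(P,P_n)$ or $(P_n,P)$. For every measurable set $A$,
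$$\mathbb E\exp\bigl(\epsilon n[(1-\epsilon)\mu(A)-\nu(A)]\bigr)\le1.\tag{4}$$
Indeed, $e^\theta\le1+\theta+\theta^2$ for $|\theta|\le1$, so
$$\mathbb Ee^{\theta nP_n(A)}=\bigl(1+(e^\theta-1)P(A)\bigr)^n\le e^{n(\theta+\theta^2)P(A)}.$$
For the first pair take $\theta=-\epsilon$. For the second take $\theta=\epsilon(1-\epsilon)$, which satisfies $\theta+\theta^2\le\epsilon$.

### 6.2 A trace inequality

For real symmetric matrices $S$ and $T$ of the same size (Golden, 1965; Thompson, 1965),
$$\operatorname{tr}e^{S+T}\le\operatorname{tr}(e^Se^T).\tag{5}$$

## 7 Proofs

### 7.1 Proofs for Section 2

**Proof of Lemma 2.1.** Fix $0<\epsilon<1/2$, and let $(\mu,\nu)$ be either pair in (4). Let $\ell$ be the least odd integer with $2^\ell\ge n$. For a level $t\in[\epsilon,M]$, put
$$m_t:=\lceil16M^2/(\epsilon t)^2\rceil\le17M^2/(\epsilon t)^2.$$

Split a tuple $\mathbf u\in U^{\ell m_t}$ into $\ell$ blocks of length $m_t$, and average the functions $a_u$ over each block. Let $h_{\mathbf u}$ be the pointwise median of these averages, and let $A_{\mathbf u}:=\{|h_{\mathbf u}|>t\}$. Write $w(\mathbf u)$ for the sum of the weights of the entries, so that $\sum_{\mathbf u}e^{-w(\mathbf u)}\le1$. By (4), the variable
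$$V_t:=\sum_{\mathbf u}\exp\bigl(\epsilon n[(1-\epsilon)\mu(A_{\mathbf u})-\nu(A_{\mathbf u})]-w(\mathbf u)\bigr)$$
has expectation at most 1. Each exponent is at most $\log V_t\le V_t$. Hence, for all $\mathbf u$,
$$(1-\epsilon)\mu(A_{\mathbf u})\le\nu(A_{\mathbf u})+\frac{w(\mathbf u)+V_t}{\epsilon n}.\tag{6}$$

Now fix the data and a function $g\in\mathcal G$, and draw the entries of $\mathbf u$ independently from the corresponding $q$. At any point $x$, a block average misses $g(x)$ by more than $\epsilon t$ with probability at most $1/16$, by Chebyshev's inequality. The median does so only if at least half of the blocks do, which has probability at most $2^\ell16^{-\ell/2}\le1/n$. Thus $x\in A_{\mathbf u}$ has probability at least $1-1/n$ if $|g(x)|>(1+\epsilon)t$, and at most $1/n$ if $|g(x)|\le(1-\epsilon)t$. Averaging (6) over $\mathbf u$ gives
$$(1-\epsilon)\,\mu\bigl(|g|>(1+\epsilon)t\bigr)\le\nu\bigl(|g|>(1-\epsilon)t\bigr)+r_t,\qquad r_t:=\frac2n+\frac{\ell m_tW+V_t}{\epsilon n}.$$

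Multiply by $2t$ and integrate over $[\epsilon,M]$. Since $|g|\le M$, we obtain
$$(1-\epsilon)\Bigl(\frac{\mu g^2}{(1+\epsilon)^2}-\epsilon^2\Bigr)\le\frac{\nu g^2}{(1-\epsilon)^2}+R,\qquad R:=\int_\epsilon^M2t\,r_t\,dt.$$
The variable $R$ does not depend on $g$. Since $\ell=O(\log n)$ and eventually $M\le n$,
$$\mathbb ER\le\frac{2M^2}n+\frac{34\,\ell M^2W\log(M/\epsilon)}{\epsilon^3n}+\frac{M^2}{\epsilon n}\to0.$$
So with probability tending to one, $R\le\epsilon^2$ for both pairs $(\mu,\nu)$. Then $\sqrt{\mu g^2}\le(1+C\epsilon)(\sqrt{\nu g^2}+2\epsilon)$ for both pairs and all $g$. This gives $\Delta(\mathcal G)\le C\epsilon$ with $C$ universal. ∎

**Proof of Lemma 2.2.** Let $v:=(P\phi\phi^T+I)^{-1/2}\phi$. Then $|v|^2\le B$ and $Pvv^T\preceq I$. The claim is that the eigenvalues of $(P_n-P)vv^T$ lie in $[-\epsilon,\epsilon]$.

Fix a sign and put $Y_i:=\pm(vv^T(X_i)-Pvv^T)$. These matrices are independent and centred, have operator norm at most $B$, and satisfy $\mathbb EY_i^2\preceq P(|v|^2vv^T)\preceq BI$. For $\theta:=\epsilon/(2B)$ it follows that
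$$\mathbb Ee^{\theta Y_i}\preceq I+\theta^2\mathbb EY_i^2\preceq e^{\theta^2B}I.$$
Removing one summand at a time by (5) and independence, we get $\mathbb E\operatorname{tr}e^{\theta\sum_iY_i}\le de^{n\theta^2B}$. By Markov's inequality, $\sum_iY_i$ has an eigenvalue above $n\epsilon$ with probability at most $de^{n\theta^2B-n\theta\epsilon}=de^{-n\epsilon^2/(4B)}$. Add the bounds for the two signs. ∎

**Proof of Theorem 2.1.** In every case, $p\le n$ for large $n$. Put $y_j:=x_j1\{|x_j|\le\log n\}$. By the tail assumption, $\max_j\|x_j-y_j\|\to0$, and the truncation changes an entry of the data with probability at most $2np\,e^{-(\log n)^2/K}\to0$. It therefore suffices to consider the functions
$$g=y_j-f,\qquad f=\sum_{k=1}^pf_k(x_k),\qquad f_k\in\mathcal F_0\cup\{0\}.$$
In Cases 1–3 we apply Lemma 2.1 with $M^2=C(p^2+\log^2n)$ and $W=C\log n$. Its growth condition then holds because $p^2\log^3n=o(n)$.

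**Cases 1 and 2.** By the entropy bound, a single ball of radius $O(1)$ covers $\mathcal F_0$. After enlarging $K$, all members of $\mathcal F_0$ are thus bounded by $K$. For $s\ge0$, choose a $K2^{-s}$-net $\mathcal N_s$ of $\mathcal F_0\cup\{0\}$, with $\mathcal N_0=\{0\}$ and $\log|\mathcal N_s|\le C2^{2\alpha s}$. Let $f_k^s\in\mathcal N_s$ be nearest to $f_k$. Then
$$f_k=\sum_{s\ge1}(f_k^s-f_k^{s-1}),\qquad\|f_k^s-f_k^{s-1}\|_\infty\le3K2^{-s}.$$

Let $(\lambda_s)_{s\ge1}$ be the probability distribution proportional to $2^{-(1+\alpha)s}$. For $u=(j,k,s,h,h')$ with $h\in\mathcal N_s$ and $h'\in\mathcal N_{s-1}$, define
$$a_u:=y_j-\frac p{\lambda_s}(h-h')(x_k),\qquad w_u:=\log\bigl((p+1)p\,2^s|\mathcal N_s||\mathcal N_{s-1}|\bigr).$$
Then $\sum_ue^{-w_u}=1$. Given $g$, let $q$ put mass $\lambda_s/p$ on $(j,k,s,f_k^s,f_k^{s-1})$ for each $k$ and $s$. We have $g=\sum_uq_ua_u$, and
$$\sum_uq_ua_u^2\le2\log^2n+Cp^2\sum_s\frac{4^{-s}}{\lambda_s},\qquad\sum_uq_uw_u\le C\log n+C\sum_s\lambda_s2^{2\alpha s}.$$
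Both series have terms of order $2^{-(1-\alpha)s}$, so they converge, and Lemma 2.1 applies.

**Case 3.** Each $g$ is a convex combination of the $2(p+1)pN$ functions $y_j\pm p\psi_r(x_k)$, which are bounded by $\log n+Kp$. Give each the weight $\log(2(p+1)pN)\le C\log n$, and apply Lemma 2.1.

**Cases 4 and 5.** Fix $0<\delta<1$. In Case 5, take $N:=\lceil(Kp/\delta)^{2\alpha}\rceil$. In both cases $pN^2\log n=o(n)$, and each $f_k$ is uniformly within $\delta/p$ of some $\tilde f_k=\sum_{r\le N}\beta_{k,r}\psi_r$. Put
$$\phi_j:=\bigl(y_j,\ (\sqrt N\psi_r(x_k))_{k,r}\bigr),\qquad b:=\bigl(1,\ (-\beta_{k,r}/\sqrt N)_{k,r}\bigr),\qquad\tilde g:=b^T\phi_j.$$
Then $\|g-\tilde g\|_\infty\le\delta$ and $\|f\|\le\|\tilde g\|+\|y_j\|+1$. By (2) and then (1),
$$|b|^2\le1+K\sum_k\|\tilde f_k(x_k)\|^2\le1+2K+2K^2\|f\|^2\le C(1+\|\tilde g\|^2),$$
where $C$ does not depend on $\delta$.

Apply Lemma 2.2 to each of $\phi_0,\dots,\phi_p$, with $\epsilon=\delta^2$, $d=1+pN$ and $B=\log^2n+K^2pN^2$. Since $B\log n=o(n)$ and $(p+1)d=O(n^2)$, the total failure probability tends to zero. Outside the failure event, for all $g$,
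$$\bigl|\|\tilde g\|_n-\|\tilde g\|\bigr|^2\le\bigl|\|\tilde g\|_n^2-\|\tilde g\|^2\bigr|\le C\delta^2(1+\|\tilde g\|^2).$$
Hence $\bigl|\|g\|_n-\|g\|\bigr|\le C\delta(1+\|g\|)$, and $\delta$ was arbitrary. ∎

### 7.2 Proof for Section 3

**Proof of Corollary 3.1.** Write $\Delta:=\Delta(\mathcal R)$. For all $g\in\mathcal R$,
$$(1-\Delta)\|g\|-\Delta\le\|g\|_n\le(1+\Delta)\|g\|+\Delta.$$
When $\Delta<1$, taking infima over the residuals belonging to $(j,S)$ gives $|\hat\sigma(j,S)-\sigma(j,S)|\le\Delta(1+\sigma(j,S))$. Now use Theorem 2.1. ∎

### 7.3 Proofs for Section 4

**Proof of Lemma 4.1.** Using the member of $\mathcal F_0$ that is bounded by $K$, we see that $\sigma_j(\pi)\le Cp$ for all $j$ and $\pi$. Adjacent transpositions connect $\Pi$, so some $\pi^0\in\Pi_0$ and $\pi\notin\Pi_0$ differ by one of them. Their scores differ in only two terms. Hence
$$p\xi<2\log(Cp/c),$$
which bounds $p$. Next, Conditions 4.1 and 4.2 give $\prod_j\sigma_j(\pi)\ge c^p$ for every $\pi\in\Pi$. Each factor is therefore at least $c^p/(Cp)^{p-1}$. ∎

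**Proof of Theorem 4.1.** Each coordinate is the sum of a uniformly bounded variable and a Gaussian variable of bounded variance. So the tail assumption of Theorem 2.1 holds, after enlarging $K$.

(a) By Corollary 3.1 and the lower bound on the $\sigma_j(\pi)$,
$$\max_{j,\pi}\Bigl|\frac{\hat\sigma_j(\pi)}{\sigma_j(\pi)}-1\Bigr|=o_{\mathbb P}(1).$$
Consequently $L(\hat\pi)-\min_\pi L(\pi)\le2\max_\pi|\hat L(\pi)-L(\pi)|=o_{\mathbb P}(1)$.

(b) For those $n$ with $\Pi_0=\Pi$ there is nothing to prove. Along the remaining $n$, Lemma 4.1 shows that (a) applies. By Condition 4.1,
$$\mathbb P(\hat\pi\notin\Pi_0)\le\mathbb P\Bigl(L(\hat\pi)-\min_\pi L(\pi)>\xi\Bigr)\to0.\qquad∎$$

**Remark 7.1.** For part (b) alone, Lemma 2.1 can be skipped, because $p=O(1)$ by Lemma 4.1. Fix $\delta>0$. In Cases 1–3, collect the $y_j$ and, in each coordinate, the dictionary or a $\delta/p$-net of $\mathcal F_0$. This gives $O(n)$ functions, each bounded by $O(\log n)$. By Hoeffding's inequality and a union bound over pairs, their empirical and theoretical inner products differ uniformly by $O_{\mathbb P}(n^{-1/2}\log^{5/2}n)$. Every $y_j-f$ is uniformly within $\delta$ of a linear combination of these functions whose coefficients have $\ell_1$-norm at most $p+1$. The two squared norms of such a combination differ by at most $(p+1)^2$ times that bound. This proves Cases 1–3 of Theorem 2.1 for bounded $p$.
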